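\documentclass[12pt,reqno]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\bc}{\mathbb C}
\newcommand{\ba}{\mathbb A}
\newcommand{\bs}{\backslash}
\newcommand{\lam}{\lambda}
\newcommand{\sco}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\diag}{diag}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\title{Unipotent Orbits of Degenerate Eisenstein Series and the Adelic Flag Variety}
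\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Cai's theorem, conjectured by Ginzburg, which identifies the unipotent orbit attached to a degenerate Eisenstein series on a general linear group. We unfold the Fourier coefficient along the group that defines it, without listing the double cosets. Vanishing follows from an inequality between ranks of matrices. Nonvanishing follows because distinct rational double cosets give disjoint orbits on the adelic flag variety, so their contributions cannot cancel.
\end{abstract}

\maketitle

\section{Introduction}

The size of an automorphic representation can be measured by the unipotent orbits for which it has a nonzero Fourier coefficient. This article concerns the Eisenstein series on general linear groups that are induced from characters.

Let $F$ be a number field, with ring of adeles $\ba$, and put $G=\GL_r$. Unipotent orbits of $G$ are partitions of $r$, ordered by dominance. Following Ginzburg \cite{G1}, an orbit $\sco$ gives a unipotent group $U_2(\sco)$, generic characters $\psi_{U_2(\sco)}$, and for each automorphic form $\phi$ the Fourier coefficients
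\begin{equation}\label{eq:orbit}
\int\limits_{U_2(\sco)(F)\bs U_2(\sco)(\ba)}\phi(ug)\,\psi_{U_2(\sco)}(u)\ du.
\end{equation}
An orbit $\mu$ is \emph{attached} to a space of automorphic forms if some coefficient for $\mu$ is nonzero on that space, while all coefficients for orbits $\sco\not\leq\mu$ vanish on it.

Fix a partition $\mu=(t_1\cdots t_b)$ of $r$, with $t_1\geq\cdots\geq t_b>0$ and transpose $\mu^\top=(r_1\cdots r_a)$. Let $P$ be the block upper triangular subgroup with blocks of sizes $r_1,\ldots,r_a$. Write $E_\mu(g,\underline s)$ for the Eisenstein series of $\Ind_{P(\ba)}^{G(\ba)}\delta_P^{\underline s}$. The condition $\mathrm{Re}(s_i)\gg0$ means, as usual, that $\underline s$ lies in the cone of absolute convergence. The following was Conjecture 5.1 of \cite{G1}, and is the main theorem of Cai \cite{Cai}.

\begin{Thm}[Theorem \ref{thm:main}]\label{thm:intro}
For $\mathrm{Re}(s_i)\gg0$, the series $E_\mu(g,\underline s)$ has $\mu$ as its attached unipotent orbit.
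\end{Thm}

Cai first treats the semi-Whittaker coefficients, which are integrals over the maximal unipotent subgroup, by a combinatorial study of the Weyl group. He then passes to the coefficients (\ref{eq:orbit}) by Fourier expansions and root exchange. The second step can also be deduced from the work of Gomez, Gourevitch and Sahi \cite{GGS1,GGS2}; see Liu and Xu \cite{LX} Remark 2.3. The nonvanishing half appears earlier in Ginzburg \cite{G2}. Liu and Xu extend the theorem to series induced from Speh representations. They use the local theory of Moeglin and Waldspurger \cite{MW} and Cai's combinatorial result for vanishing, and constant terms together with \cite{GGS1} for nonvanishing. Tsiokos \cite{Ts} obtains results in similar generality by iterated Fourier expansions and root exchange.

Our proof works with the integral (\ref{eq:orbit}) itself. It needs no Weyl group combinatorics, no comparison between different kinds of coefficients, and no local representation theory. The character in (\ref{eq:orbit}) is given by a nilpotent matrix $y$ of Jordan type $\sco$. Let $\fu$ be the Lie algebra of $U_2(\sco)$, let $\fu^\perp$ be its orthogonal space for the trace form, and let $\fn$ be the Lie algebra of the unipotent radical of $P$. The key ingredient is an exact criterion.

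\begin{Thm}[Theorem \ref{thm:criterion}]\label{thm:intro2}
For $\mathrm{Re}(s_i)\gg0$, the coefficient (\ref{eq:orbit}) of $E_\mu(g,\underline s)$ is nonzero for some choice of data if and only if $y+\fu^\perp$ contains a $G(F)$-conjugate of an element of $\fn$.
\end{Thm}

Necessity is read off from the unfolded integral. For sufficiency, there may be infinitely many contributing double cosets, and we must show that they do not cancel. They lie on disjoint orbits in the compact space $P(\ba)\bs G(\ba)$, so we can isolate one of them by concentrating the section there, at all places at once. Theorem \ref{thm:intro} then comes down to comparing the ranks of powers of two matrices.

Several of the tools are classical. Discarding a double coset because the character is nontrivial on its stabilizer is the standard Bruhat argument, used for instance by Casselman and Shalika \cite{CS} and in \cite{Cai}. The description of dominance by ranks, due to Gerstenhaber, and the flag of kernels of a nilpotent matrix can be found in Collingwood and McGovern \cite{CM} Chapters 6 and 7. The contraction in Proposition \ref{prop:rank} is the one used for Slodowy slices \cite{Sl}. Conditions like the one in Theorem \ref{thm:intro2} are familiar from the local theory; see \cite{MW} and Gourevitch and Sayag \cite{GS}. Sections of small support are also a common device for local integrals. What we contribute is the global separation of double cosets, which we have not seen used for this problem, and the resulting direct proof.

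Section \ref{sec:linear} contains the linear algebra, and Section \ref{sec:eis} proves the criterion. The main result is deduced in Section \ref{sec:orbits}, which ends with some complements that are not used in its proof.

\section{Linear-algebraic Results}\label{sec:linear}

\subsection{Flags and gradings}\label{subsec:setup}

Let $\fg$ be the space of $r\times r$ matrices over $F$. Orthogonal spaces are taken for the form $\tr(xx')$. For $0\leq k\leq a$, let $V_k\subset F^r$ be the span of the first $r_1+\cdots+r_k$ standard basis vectors. Then $P$ is the stabilizer of this flag. We put
\[
\fp=\{x\in\fg: xV_k\subset V_k\text{ for all }k\},\qquad
\fn=\fp^\perp=\{x\in\fg: xV_k\subset V_{k-1}\text{ for all }k\geq1\}.
\]

Fix integers $d_1,\ldots,d_r$ and set $h(\tau)=\diag(\tau^{d_1},\ldots,\tau^{d_r})$. Let $\fg_j$ be the subspace on which conjugation by $h(\tau)$ is multiplication by $\tau^j$. Since $\fg_i\fg_j\subset\fg_{i+j}$, and the trace vanishes on $\fg_j$ for $j\neq0$, we have
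\[
\fu:=\bigoplus_{j\geq2}\fg_j,\qquad \fu^\perp=\bigoplus_{j\geq-1}\fg_j,
\]
and $U:=1+\fu$ is a unipotent group. For $\gamma\in G(F)$ put
\[
\fu_\gamma=\fu\cap\gamma^{-1}\fp\gamma,\qquad U_\gamma=U\cap\gamma^{-1}P\gamma=1+\fu_\gamma.
\]

Fix also $y\in\fg_{-2}$. This matrix is nilpotent, and we write $\lam=(p_1\cdots p_m)$ for its Jordan type. Partitions are padded with zeros, so $\lam\leq\mu$ means that $p_1+\cdots+p_l\leq t_1+\cdots+t_l$ for all $l$.

\begin{Def}\label{def:relevant}
An element $\gamma\in G(F)$ is \emph{relevant} if $y\in\fu_\gamma^\perp$. Since $\fu_\gamma^\perp=\fu^\perp+\gamma^{-1}\fn\gamma$, this says that $y+\fu^\perp$ meets $\gamma^{-1}\fn\gamma$.
\end{Def}

\subsection{Jordan types}

\begin{Prop}\label{prop:rank}\
\begin{enumerate}[\normalfont(1)]
\item If a relevant element exists, then $\lam\leq\mu$.
\item If $\lam=\mu$, then a relevant element exists.
\end{enumerate}
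\end{Prop}

\begin{proof}
Write $c_+=\max(c,0)$. For $0\leq k\leq a$, counting the boxes to the right of the $k$th column in the Young diagrams of $\lam$ and $\mu$ gives
\begin{equation}\label{eq:count}
\rk y^k=\sum_i(p_i-k)_+,\qquad r-\dim V_k=\sum_i(t_i-k)_+.
\end{equation}

(1) Take $x=y+\sum_{j\geq-1}x_j$ in $\gamma^{-1}\fn\gamma$, with $x_j\in\fg_j$. Since $x^k$ kills $\gamma^{-1}V_k$, its rank is at most $r-\dim V_k$. For $\tau\in F^\times$, the same bound holds for the $k$th power of
\[
\tau^2h(\tau)\,x\,h(\tau)^{-1}=y+\sum_{j\geq-1}\tau^{j+2}x_j.
\]
The bound says that certain minors vanish. These minors are polynomials in $\tau$, so they vanish at $\tau=0$ too. Hence $\rk y^k\leq r-\dim V_k$. Given $l$, take $k=t_l$. Then (\ref{eq:count}) yields
\[
\sum_{i\leq l}(p_i-k)\leq\sum_i(p_i-k)_+\leq\sum_i(t_i-k)_+=\sum_{i\leq l}(t_i-k),
\]
so $\lam\leq\mu$.

(2) If $\lam=\mu$, then $\dim\ker y^k=\dim V_k$ by (\ref{eq:count}). Choose $\gamma\in G(F)$ carrying $\ker y^k$ to $V_k$ for every $k$. As $y$ maps $\ker y^k$ into $\ker y^{k-1}$, we have $y\in\gamma^{-1}\fn\gamma$.
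\end{proof}

\begin{Ex}
The partitions $\mu=(42222)$ and $\lam=(333111)$, considered in \cite{Cai} Section 3.3, are not comparable. Here $y^2$ has rank $3$, while the square of an element of $\fn$ has rank at most $2$. So there is no relevant element.
\end{Ex}

\subsection{Rational double cosets}

\begin{Lem}\label{lem:disjoint}
Let $\gamma,\gamma'\in G(F)$. If $\gamma'\in P(\ba)\gamma U(\ba)$, then $\gamma'\in P(F)\gamma U(F)$.
\end{Lem}

\begin{proof}
The hypothesis gives $x\in\fu\otimes\ba$ with $\gamma(1+x)\gamma'^{-1}\in\fp\otimes\ba$. This condition is a system of inhomogeneous linear equations for $x$, with coefficients in $F$. Applying an $F$-linear map $\ba\to F$ that sends $1$ to $1$, we obtain a solution $x\in\fu$. For this solution, $\gamma(1+x)\gamma'^{-1}$ lies in $\fp\cap G(F)=P(F)$.
\end{proof}

\section{Unfolding the Eisenstein Series}\label{sec:eis}

Let $K$ be the standard maximal compact subgroup of $G(\ba)$, so that $G(\ba)=P(\ba)K$. The space $\Ind_{P(\ba)}^{G(\ba)}\delta_P^{\underline s}$ consists of the smooth $K$-finite functions $f$ on $G(\ba)$ with
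\[
f(pg)=|\det p_{11}|^{z_1}\cdots|\det p_{aa}|^{z_a}f(g),\qquad p\in P(\ba).
\]
Here the $p_{ii}$ are the diagonal blocks of $p$, and the exponents $z_i$ are determined by $\underline s$; the normalization plays no role. We call these functions \emph{sections}. They are left invariant under $P(F)$ and under unipotent elements of $P(\ba)$. The Eisenstein series of $f$ is
\[
E_\mu(g,\underline s)=\sum_{\gamma\in P(F)\bs G(F)}f(\gamma g).
\]
By Godement's criterion \cite{Go}, this series converges absolutely, and uniformly for $g$ in compact sets, when $\mathrm{Re}(z_i-z_{i+1})>r_i+r_{i+1}$ for all $i<a$. This convergence is all that we use from the hypothesis $\mathrm{Re}(s_i)\gg0$.

Keep $h$, $U$ and $y$ as in Section \ref{subsec:setup}, and let $\psi$ be a nontrivial character of $F\bs\ba$. Since $\tr(yxx')=0$ for $x,x'\in\fu$, the formula
\[
\psi_y(1+x)=\psi(\tr(yx))
\]
defines a character of $U(\ba)$, trivial on $U(F)$. It is trivial on $U_\gamma(\ba)$ exactly when $\gamma$ is relevant. Put
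\[
W(f,g)=\int\limits_{U(F)\bs U(\ba)}E_\mu(ug,\underline s)\,\psi_y(u)\ du.
\]
All the compact quotients $U(F)\bs U(\ba)$ and $U_\gamma(F)\bs U_\gamma(\ba)$ are given volume one.

\begin{Thm}\label{thm:criterion}
Assume $\mathrm{Re}(s_i)\gg0$. Then $W(f,g)\neq0$ for some $f$ and $g$ if and only if a relevant element exists.
\end{Thm}

\begin{proof}
Grouping the terms of the series by double cosets gives
\[
W(f,g)=\sum_{\gamma\in P(F)\bs G(F)/U(F)}\ \int\limits_{U_\gamma(F)\bs U(\ba)}f(\gamma ug)\,\psi_y(u)\ du.
\]
The sum and integrals converge absolutely together, because $U(F)\bs U(\ba)$ is compact. The function $u\mapsto f(\gamma ug)$ is left invariant under $U_\gamma(\ba)$. Integrating first over $U_\gamma(F)\bs U_\gamma(\ba)$ therefore removes the terms that are not relevant, and leaves
\begin{equation}\label{eq:unfold}
W(f,g)=\sum_{\gamma\text{ relevant}}\ \int\limits_{U_\gamma(\ba)\bs U(\ba)}f(\gamma ug)\,\psi_y(u)\ du,
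\end{equation}
where $\gamma$ still runs over representatives of double cosets. If there is no relevant element, then $W(f,g)=0$.

Conversely, suppose that $\gamma_0$ is relevant, and take it as one of the representatives. Let $f_0$ be the section equal to $1$ on $K$. It vanishes nowhere. By continuity, there is a compact neighborhood $C$ of the base point in $U_{\gamma_0}(\ba)\bs U(\ba)$ such that
\[
c:=\int_C f_0(\gamma_0u)\,\psi_y(u)\ du\neq0.
\]

The space $X=P(\ba)\bs G(\ba)=(P(\ba)\cap K)\bs K$ is compact and metrizable. The map $u\mapsto P(\ba)\gamma_0u$ is a continuous injection of $U_{\gamma_0}(\ba)\bs U(\ba)$ into $X$. Let $Z$ be the image of $C$, a compact set. By the Peter--Weyl theorem, the smooth $K$-finite functions on $X$ are uniformly dense in the continuous functions. Choose such a function $\varphi_n$ within $1/n$ of $\max(0,\,1-n\operatorname{dist}(\cdot,Z))$. Then $|\varphi_n|\leq2$, and $\varphi_n$ tends pointwise to the characteristic function $\mathbf 1_Z$.

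Each product $\varphi_nf_0$ is a section. By (\ref{eq:unfold}) and dominated convergence, with majorant $2|f_0|$,
\[
\lim_{n\to\infty}W(\varphi_nf_0,1)=\sum_{\gamma\text{ relevant}}\ \int\limits_{U_\gamma(\ba)\bs U(\ba)}\mathbf 1_Z(\gamma u)\,f_0(\gamma u)\,\psi_y(u)\ du.
\]
For a representative $\gamma\neq\gamma_0$, the orbit $P(\ba)\gamma U(\ba)$ does not meet $Z$, by Lemma \ref{lem:disjoint}. For $\gamma=\gamma_0$, the integral equals $c$. Hence $W(\varphi_nf_0,1)\neq0$ for large $n$.
\end{proof}

\begin{Ex}
The sum (\ref{eq:unfold}) can be infinite even when $\lam=\mu$. Let $\mu=(21)$ and $h(\tau)=\diag(\tau,1,\tau^{-1})$, and let $y$ be the elementary matrix $e_{31}$. A coset $P(F)\gamma$ is determined by the plane $\gamma^{-1}V_1\subset F^3$. The relevant planes are those with an equation $v_1+\alpha v_2+\beta v_3=0$. The group $U(F)=1+Fe_{13}$ translates $\beta$ and fixes $\alpha$, so there is one term for each $\alpha\in F$.
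\end{Ex}

\section{Coefficients Attached to Unipotent Orbits}\label{sec:orbits}

\subsection{Generic characters}\label{subsec:generic}

We recall the definition of (\ref{eq:orbit}), following \cite{G1} and \cite{Cai} Section 5.1. Each part $p$ of a partition $\sco$ gives a string of integers $p-1,p-3,\ldots,1-p$. Let $d_1\geq\cdots\geq d_r$ be the entries of all these strings. The group $U$ of Section \ref{subsec:setup} is then $U_2(\sco)$, and the characters that factor through $\fg_2\otimes\ba$ and are trivial on $U(F)$ are the $\psi_y$ with $y\in\fg_{-2}$. The generic characters $\psi_{U_2(\sco)}$ are those for which $y$ lies in the open orbit of the centralizer of $h$ on $\fg_{-2}$, over the algebraic closure.

Every such $y$ has Jordan type $\sco$. Indeed, let $y_0$ send each basis vector to the next one in its string, and the last one to zero. It has Jordan type $\sco$, and it belongs to an $\mathfrak{sl}_2$-triple with semisimple element $\diag(d_1,\ldots,d_r)$. Thus $[\fg_0,y_0]=\fg_{-2}$, and the open orbit is the orbit of $y_0$. In particular, generic characters exist.

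\subsection{Main result}

\begin{Thm}\label{thm:main}
Assume $\mathrm{Re}(s_i)\gg0$.
\begin{enumerate}[\normalfont(1)]
\item If $\sco$ is larger than $\mu$ or not comparable with it, then every coefficient (\ref{eq:orbit}) of $E_\mu(g,\underline s)$ vanishes identically.
\item If $\sco=\mu$, then for each generic character the coefficient (\ref{eq:orbit}) of $E_\mu(g,\underline s)$ is nonzero for some section.
\end{enumerate}
Thus the unipotent orbit attached to $E_\mu(g,\underline s)$ is $\mu$.
\end{Thm}

\begin{proof}
By Section \ref{subsec:generic}, the coefficient is $W(f,g)$ for a matrix $y$ of Jordan type $\sco$. By Proposition \ref{prop:rank}, there is no relevant element in case (1), and there is one in case (2). Now apply Theorem \ref{thm:criterion}.
\end{proof}

\subsection{Complements}

\begin{Rem}
Sections \ref{sec:linear} and \ref{sec:eis} allow any $h$. For $h(\tau)=\diag(\tau^{r-1},\tau^{r-3},\ldots,\tau^{1-r})$, the group $U$ is the maximal unipotent subgroup, and the semi-Whittaker characters are among the $\psi_y$. So the same argument proves \cite{Cai} Theorem 1.2.
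\end{Rem}

\begin{Rem}
In fact $W(f,g)$ is nonzero for some choice of data whenever $\lam\leq\mu$. The theorem of Gale and Ryser \cite{Ry} says that in this case there is a matrix of zeros and ones with row sums $\lam$ and column sums $\mu^\top$. Index the standard basis of $F^r$ by its ones, so that the first $k$ columns span $V_k$. Send each one to the nearest one on its left in the same row, or to zero if there is none. This defines an element of $\fn$ of Jordan type $\lam$. It is $G(F)$-conjugate to $y$, so a relevant element exists.
\end{Rem}

Finally, Proposition \ref{prop:rank} holds over any infinite field, and it also gives the local analogue in \cite{Cai} Section 5.3. Here we quote the localization principle of Bernstein and Zelevinsky \cite{BZ} Section 6. For an algebraic action over a non-Archimedean local field, the orbits on rational points are locally closed, and an equivariant $l$-sheaf has no nonzero invariant distribution if it has none on any single orbit.

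\begin{Thm}
Let $F$ be a non-Archimedean local field, and let $\psi$ be a nontrivial character of $F$. For any $\underline s$, the twisted Jacquet module of $\Ind_{P(F)}^{G(F)}\delta_P^{\underline s}$ with respect to $(U(F),\psi_y)$ is zero if $\lam\not\leq\mu$, and is nonzero if $\lam=\mu$.
\end{Thm}

\begin{proof}
The compactly supported sections over the $U(F)$-orbit of $P(F)\gamma$ form a $U(F)$-subquotient of the induced representation. It is compactly induced from the trivial character of $U_\gamma(F)$, so its twisted Jacquet module is nonzero exactly when $\gamma$ is relevant. If $\lam\not\leq\mu$, no $\gamma$ is relevant, and we apply the localization principle to the action twisted by $\psi_y$. If $\lam=\mu$, some $\gamma$ is relevant, and we use the exactness of the Jacquet functor.
\end{proof}

\end{document}
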